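\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pw}{\mathbb{P}_{\mathbf{w}}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Weighted Pfaffian Calabi--Yau Threefolds]
{Weighted Pfaffian Calabi--Yau Threefolds: \\ Classification and New Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanazawa constructed four pfaffian Calabi--Yau threefolds with $h^{1,1}=1$ and expected that the construction gives no further smooth examples.
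We prove this for direct sums of line bundles, allowing arbitrary weights and any number of pfaffians and hypersurfaces.
Apart from complete intersections there are exactly nine families, all simply connected.
For general vector bundles the expectation fails.
We construct six more simply connected pfaffian Calabi--Yau threefolds with $h^{1,1}=1$ in weighted projective spaces of dimension six, of degrees $2,3,8,9,11$ and $12$.
A related construction gives two further Calabi--Yau threefolds with $h^{1,1}=1$, of degrees $4$ and $5$.
\end{abstract}

\maketitle

\section{Introduction}
This paper studies which smooth Calabi--Yau threefolds are cut out by pfaffians in weighted projective spaces.
A Calabi--Yau threefold will be a smooth complex projective threefold $X$ with $\omega_X\cong\OO_X$ and $H^1(\OO_X)=H^2(\OO_X)=0$.
For a weighted projective space $\Pw=(\C^{n+1}\setminus0)/\C^*$ we write $\Pw^\circ$ for the open set of free orbits, $H$ for the class of $\OO(1)$, and $|\mathbf w|$ for the sum of the weights.

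\begin{Def}
Let $\dim\Pw=6$. A projective threefold $X\subset\Pw^\circ$ is pfaffian if its ideal sheaf is generated by the submaximal pfaffians of an alternating map $\mathscr E^\vee(-t)\to\mathscr E$, where $\mathscr E$ is a vector bundle of odd rank on $\Pw^\circ$.
\end{Def}

In $\PP^6$ such threefolds were studied by E. R\o dland \cite{rod} and F. Tonoli \cite{to}. There the sums of line bundles give threefolds $X_{13}$ and $X_{14}$, the subscript being the degree.
A. Kanazawa \cite{kan} passed to weighted projective spaces.
His main theorem provides Calabi--Yau threefolds $X_5,X_7,X_{10},X_{25}$ with $h^{1,1}=1$, whose invariants had been predicted by C. van Enckevort and D. van Straten \cite{es}.
Here $X_{25}$ is an intersection of two pfaffian loci in $\PP^9$.
Intersecting a pfaffian locus with a hypersurface, he also obtained a threefold $Y_{10}$ and a candidate $Y_5$.
Three questions remained: whether other weights and bundles give smooth examples, whether the known examples are simply connected, and whether $Y_5$ can be smooth.
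We answer all three.\\

Section 2 deals with sums of line bundles.
We say that $X$ is of \emph{split type} if it is a proper intersection of any number of hypersurfaces and pfaffian loci of such bundles, in a weighted projective space of any dimension (Definition \ref{split}).
The main result of Section 2 is a complete classification.

\begin{Thm}\label{A}
Every Calabi--Yau threefold of split type is deformation equivalent to a weighted complete intersection or to one of
$$
X_5,\ X_7,\ X_{10},\ X_{13},\ X_{14},\ X_{25},\ Y_{10},\ \Gr(2,5)_{1,1,3},\ \Gr(2,5)_{1,2,2}.
$$
It is simply connected, has torsion-free homology, and $H^2(X,\Z)=\Z H$.
\end{Thm}

By Wall's theorem \cite{wall}, the invariants computed in \cite{kan} therefore determine the diffeomorphism types.
The threefold $Y_5$ is always singular. In fact no Calabi--Yau threefold with $h^{1,1}=1$ has the invariants predicted for it (Proposition \ref{Y5}).\\

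In Sections 3 and 4 we show that the list becomes longer for general vector bundles, even in the ambient spaces of $X_7$ and $X_{10}$.

\begin{Thm}\label{B}
There are smooth pfaffian Calabi--Yau threefolds $Z_i\subset\Pw$ with the invariants below.
They are simply connected, have torsion-free homology, and $H^2(Z_i,\Z)=\Z H$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$Z_i$ & $\mathbf w$ & $h^{1,1}$ & $h^{1,2}$ & $H^3$ & $c_2\cdot H$ & $c_3$\\ \hline
$Z_2$ & $(1^2,2^3,3^2)$ & $1$ & $25$ & $2$ & $20$ & $-48$\\ \hline
$Z_3$ & $(1^3,2^3,3)$ & $1$ & $46$ & $3$ & $30$ & $-90$\\ \hline
$Z_8$ & $(1^5,2^2)$ & $1$ & $47$ & $8$ & $44$ & $-92$\\ \hline
$Z_9$ & $(1^5,2^2)$ & $1$ & $37$ & $9$ & $42$ & $-72$\\ \hline
$Z_{11}$ & $(1^6,2)$ & $1$ & $47$ & $11$ & $50$ & $-92$\\ \hline
$Z_{12}$ & $(1^6,2)$ & $1$ & $37$ & $12$ & $48$ & $-72$\\ \hline
\end{tabular}
\end{center}
\end{Thm}

Section 5 replaces $\Gr(2,5)$ by other quotients of spaces of binary forms.
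This gives simply connected Calabi--Yau threefolds with $h^{1,1}=1$ and $(H^3,c_2\cdot H,c_3)=(4,28,-60)$ and $(5,26,-44)$.
No proof in this paper uses a computer.
We do not claim that Theorem \ref{B} exhausts the general bundles, and we do not construct mirrors.\\

We close with related work.
The threefolds $X_7$ and $X_{10}$ were also found by M. Kapustka \cite{mk}, and classification results in $\PP^6$ are due to G. and M. Kapustka \cite{kk}.
For weighted spaces, G. Brown, A. Kasprzyk and L. Zhu \cite{bkz} ran computer searches in the $\Gr(2,5)$ format up to a bound on the weights. Fano manifolds in weighted Grassmannians are classified in \cite{fano}.
The eight triples above do not occur in the tables of \cite{es} or \cite{lee}, and we have not found them elsewhere.
The smooth threefold of degree $11$ in \cite{mnq} has $h^{1,1}=2$.
Some of our threefolds may nevertheless be deformations of double covers of $\mathbb Q$-Fano threefolds, as constructed by N.-H. Lee \cite{lee}.
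This is likely for $Z_8$, since Lee mentions a cover of a $\mathbb Q$-Fano threefold of degree $4$ with four singular points without determining its degree.
It is also likely for $Z_{11}$, whose equations are related to H. Takagi's key varieties \cite{tak}.

\section{Pfaffian Calabi--Yau Threefolds}

\subsection{A Lefschetz Theorem}
We write $\hat X$ for the affine cone over $X$ with its vertex removed.
A space is $2$-connected if it is connected and $\pi_1=\pi_2=0$.
Removing a closed subvariety of codimension at least $2$ from a smooth variety does not change $\pi_0$, $\pi_1$ or $\pi_2$.

\begin{Prop}\label{Lef}
Let $Y=\Spec A$ be an irreducible variety of dimension $c+4$, where $A$ is positively graded with $A_0=\C$.
Let $X\subset\Proj A$ be the zero set of homogeneous elements $g_1,\dots,g_c$ of positive degree.
Suppose that $\C^*$ acts freely on $\hat X$, and that $\hat X$ lies in a smooth, invariant, $2$-connected open set $Y^\circ\subset Y$.
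Then $X$ is connected and simply connected, $H_2(X,\Z)\cong\Z$ and $H^2(X,\Z)=\Z H$.
If $X$ is a smooth threefold, its homology is torsion-free.
\end{Prop}
\begin{proof}
Replace $Y$ by $Y\times\C^2$, with two new coordinates of weight $1$ which we add to the $g_j$.
The non-free locus now has codimension at least $2$, and we remove it from $Y^\circ$.
Then $U=Y^\circ/\C^*$ is a simply connected smooth variety of dimension $c+3$, and $H:\pi_2(U)\to\Z$ is an isomorphism.

Suitable powers of the $g_j$ and of generators of $A$ define a finite morphism $\pi:\Proj A\to\PP^M$ with $X=\pi^{-1}(L)$, where $L$ is linear of codimension $c$.
The preimages of the $\epsilon$-neighborhoods $L_\epsilon$ form a basis of neighborhoods of $X$, so they lie in $U$ for small $\epsilon$.
The theorem of Goresky and MacPherson \cite[Part II, \S1.1--1.2]{gm} states that for a morphism $\pi$ with finite fibers from a smooth connected variety $U$ to $\PP^M$, and for small $\epsilon$, the map $\pi_i(\pi^{-1}L_\epsilon)\to\pi_i(U)$ is bijective for $i<\dim U-c$.
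Since $X$ is a deformation retract of a neighborhood, $\pi_i(X)\to\pi_i(U)$ is bijective for $i\le2$.
The assertions follow from the Hurewicz theorem, universal coefficients and Poincar\'e duality.
\end{proof}

\subsection{Threefolds in Weighted Projective Spaces of Dimension Six}
The first assertion below is a weighted case of C. Walter's theorem \cite{walter}. Its proof is the argument of D. A. Buchsbaum and D. Eisenbud \cite{be}, applied to the section ring.
Let $\sigma_j$ be the $j$-th elementary symmetric function of the weights.

\begin{Prop}\label{Pf}
Let $\dim\Pw=6$. Every Calabi--Yau threefold $X\subset\Pw^\circ$ is pfaffian, and with $d=H^3$ it satisfies
\begin{equation}\label{dp}
c_3(X)=\sigma_3d-\sigma_1\,c_2(X)\cdot H-\sigma_7d^2.
\end{equation}
\end{Prop}
\begin{proof}
Let $S$ be the coordinate ring of $\Pw$ and $R=\bigoplus_kH^0(X,\OO_X(k))$.
By Kodaira vanishing $R$ is Cohen--Macaulay, and $\omega_R=\mathrm{Ext}^3_S(R,S(-|\mathbf w|))\cong R$.
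So the minimal graded free resolution $(F_\bullet,\partial)$ of $R$ over $S$ has length $3$.
Lift the product of $R$ to a chain map $F_\bullet\otimes F_\bullet\to F_\bullet$, and average it to make it graded commutative.
Let $\tau:F_3\to S(-|\mathbf w|)$ represent a generator of $\omega_R$.

The pairings $(a,b)\mapsto\tau(ab)$ on $F_i\otimes F_{3-i}$ define, up to signs, a chain map from $F_\bullet$ to its dual which lifts $R\cong\omega_R$.
By minimality they are perfect.
For $a,b\in F_2$ we have $0=\partial(ab)=(\partial a)b+(\partial b)a$.
Hence $N=\partial_2:F_1^\vee(-|\mathbf w|)\cong F_2\to F_1$ is alternating.

Write $F_0=S\cdot1\oplus F_0'$ and pass to sheaves on $\Pw^\circ$.
As $\OO\to\OO_X$ is surjective, so is $F_1\to F_0'$. Its kernel $\mathscr E$ is a subbundle containing the image of $N$.
Thus $N$ induces an alternating map $\mathscr E^\vee(-|\mathbf w|)\to\mathscr E$ with cokernel $\mathscr I_X$.
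It has corank $1$ off $X$ and corank $3$ on $X$.
Near a point of $X$ it is the sum of an invertible block and a $3\times3$ block.
The entries of the latter generate both the pfaffian ideal and the Fitting ideal $\mathrm{Fitt}_2(\mathscr I_X)=\mathscr I_X$. So $X$ is pfaffian.

The normal bundle has total Chern class $\prod(1+w_iH)/c(X)$, and its third Chern class is the self-intersection of $X$.
In the rational cohomology of $\Pw$ we have $H^6=1/\sigma_7$ and $[X]=d\sigma_7H^3$, so the self-intersection is $\sigma_7d^2$. This gives \eqref{dp}.
\end{proof}

\begin{Cor}\label{crit}
Let $\dim\Pw=6$ and let $X\subset\Pw^\circ$ be a smooth simply connected projective threefold with $H^2(X,\Z)=\Z H$.
Suppose that its Hilbert series is $h(q)/(1-q)^4$ up to a polynomial, where $h(q)=1+h_1q+h_2q^2+h_1q^3+q^4$.
Then $X$ is a pfaffian Calabi--Yau threefold with
$$
H^3=h(1),\qquad c_2(X)\cdot H=12(4+h_1)-2h(1),
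$$
and $c_3(X)=2-2h^{1,2}$ is given by \eqref{dp}.
\end{Cor}
\begin{proof}
The Hilbert polynomial is odd, has leading coefficient $h(1)/6$, and takes the value $4+h_1$ at $1$.
By Riemann--Roch $K_X\cdot H^2=0$, so $K_X=0$. The rest follows from Riemann--Roch and Proposition \ref{Pf}.
\end{proof}

\subsection{Threefolds of Split Type}
Let $m=2r+1$ and let $\mathbf b=(b_1\le\dots\le b_m)$ have all its entries in $\Z$ or all in $\hf+\Z$.
A skew matrix of type $\mathbf b$ is an $m\times m$ skew-symmetric matrix whose $(i,j)$ entry is a form of degree $b_{ij}=b_i+b_j$.
These are the alternating maps on sums of line bundles $\OO(k)$. Put $\kappa(\mathbf b)=2\sum b_i$.

\begin{Def}\label{split}
A Calabi--Yau threefold $X\subset\Pw^\circ$ is of split type if it is the subscheme of $\Pw$ defined by the submaximal pfaffians of skew matrices $N_1,\dots,N_k$ of types $\mathbf b_1,\dots,\mathbf b_k$ and by forms of positive degrees $d_1,\dots,d_c$, where $k,c\ge0$ and $\dim\Pw=3+3k+c$.
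\end{Def}

The condition $X\subset\Pw^\circ$ follows from the usual well-formedness assumption that $X\setminus\Pw^\circ$ has codimension at least $2$ in $X$.
Indeed $\OO_X(\pm1)$ are maximal Cohen--Macaulay, hence invertible, and $\OO_X(1)\otimes\OO_X(-1)\to\OO_X$ is then an isomorphism everywhere.
The pfaffian resolutions \cite{be} turn the condition $\omega_X\cong\OO_X$ into
\begin{equation}\label{adj}
|\mathbf w|=\sum_l\kappa(\mathbf b_l)+\sum_jd_j.
\end{equation}

Near a point where a skew matrix has kernel $K$, it is the sum of an invertible block and a skew form on $K$ vanishing at the point.
So the differentials of its submaximal pfaffians vanish if $\dim K\ge5$, and span at most three dimensions if $\dim K=3$.
The smoothness of $X$ therefore implies:
\begin{itemize}
\item[$(*)$] at every point of $\hat X$ each $N_l$ has a $3$-dimensional kernel $K$, and the derivative of $N_l$ surjects onto $\wedge^2K^\vee$.
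\end{itemize}
Thus $X$ is locally cut out transversally by $3k+c$ equations, and it deforms smoothly when we perturb the matrices and forms.
We may therefore take them general.
A non-zero constant entry lets us reduce the size of a matrix by $2$. A matrix of size $3$ amounts to three forms. A general form of degree $w_i$ eliminates a variable.
Repeating these steps, we may and do assume that
\begin{center}
all sizes are at least $5$, no $b_{ij}$ with $i\neq j$ is $0$, and no $d_j$ is a weight.
\end{center}
In particular all the matrices vanish at the origin.
The case $m=5$ of the next lemma is in \cite[\S2]{bkz}.

\begin{Lem}\label{pos}
Let $N$ be one of the matrices, of type $\mathbf b$ and size $m$. Then $b_{ij}>0$ whenever $i<j$ and $i+j\ge m-2$.
\end{Lem}
\begin{proof}
Suppose not. By monotonicity we may assume $i+j=m-2$.
Let $E_i=\langle e_1,\dots,e_i\rangle\subset\C^m$.
Then $N$ takes values in the space $L$ of skew forms for which $E_i$ is orthogonal to $E_j$.

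Consider the planes $P\subset E_j$ which meet $E_i$ in a line. They form a family of dimension $(i-1)+(j-2)=m-5$, and all are equivalent to $\langle e_1,e_j\rangle$.
Containing $P$ in the kernel imposes $(m-j)+(m-1-i)=m+1$ linear conditions on $L$.
Some form in $L$ has kernel meeting $E_j$ exactly in $\langle e_1,e_j\rangle$: pair off the basis vectors other than $e_1,e_j,e_m$, matching $e_2,\dots,e_i$ with vectors outside $E_j$.
Hence the closure $\Sigma\subset L$ of the set of forms whose kernel contains such a plane is a cone of codimension $6$.

The other matrices and forms impose at most $3(k-1)+c$ conditions on $\C^{4+3k+c}$.
So some point of $\hat X$ is mapped into $\Sigma$.
At this point the kernel of $N$ contains a plane $P\subset E_j$ with $P\cap E_i\ne0$.
Every form in $L$ vanishes on $\wedge^2P$, contradicting $(*)$.
\end{proof}

\subsection{Counting Roots of Unity}
Fix a type $\mathbf b$ of size $m=2r+1\ge5$ satisfying the conclusion of Lemma \ref{pos}.
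Let $G$ be the graph on $\{1,\dots,m\}$ whose edges are the pairs with $b_{ij}>0$.
For a root of unity $\zeta$ let $G_\zeta$ be the subgraph, on the same vertices, of edges with $\zeta^{b_{ij}}=1$.
Let $e(\zeta)\le3$ be the codimension of the locus of corank at least $3$ in the space of skew matrices supported on $G_\zeta$.
We will measure $\mathbf b$ by the integer
$$
\delta(\mathbf b)=\kappa(\mathbf b)-3-\sum_{\zeta\ne1}e(\zeta).
$$
By a \emph{matching} we mean a set of $r$ disjoint edges.

\begin{Lem}\label{wt}
There are positive weights $\gamma_{ij}$ on the edges of $G$ such that the edges at each vertex have total weight $2$ and each matching has weight at least $1$.
\end{Lem}
\begin{proof}
For $m=5$ the graph is complete and we take $\gamma_{ij}=\hf$.
Let $m\ge7$ and let $J$ be the set of neighbors of the vertex $1$.
Then $m\in J$ and $|J|\ge4$. Each vertex in $J$ is adjacent to all other vertices, so permutations of $J$ are automorphisms of $G$.
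By induction choose weights on $G'=G\setminus\{1,m\}$. Give the edge $\{1,m\}$ weight $2$ and the remaining edges weight $0$, and call this weighting $\gamma'$.
Let $\gamma$ be its average over all permutations of $J$.
It is positive and has vertex sums $2$.

A matching which misses the vertex $1$ contains a matching of $G'$. So do all its permutations, and hence its $\gamma$-weight is at least $1$.
The permutations of any other matching fall into packets $\{(j\,m)M\}_{j\in J}$, where $M$ is a matching containing $\{1,m\}$.
Let $a\ge1$ be the $\gamma'$-weight of $M\cap G'$, and let $a_j$ be that of the edge of $M$ at $j$, or $0$ if there is none.
The packet has total $\gamma'$-weight
$$
(a+2)+\sum_{j\in J\setminus\{m\}}(a-a_j)\ge(|J|-2)a+2\ge|J|,
$$
so its average weight is at least $1$.
\end{proof}

\begin{Lem}\label{ineq}
We have $e(\zeta)\le\gamma(G_\zeta)$ for all $\zeta$, and
\begin{equation}\label{delta}
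\delta(\mathbf b)=m-3+\sum_{\zeta\ne1}\bigl(\gamma(G_\zeta)-e(\zeta)\bigr).
\end{equation}
\end{Lem}
\begin{proof}
We have $\kappa(\mathbf b)=\sum\gamma_{ij}b_{ij}=\sum_\zeta\gamma(G_\zeta)$ and $\gamma(G)=m$. This gives \eqref{delta}.

If $G_\zeta$ contains no matching, all submaximal pfaffians vanish and $e(\zeta)=0$.
So assume it contains one, whence $\gamma(G_\zeta)\ge1$.
If $G_\zeta$ is disconnected, it has a component of even order. The vanishing of the pfaffian of that block forces corank at least $3$, so $e(\zeta)=1$.

Let $G_\zeta$ be connected, and fix a square root of $\zeta$. Adjacent vertices have inverse values of $\zeta^{b_i}$.
If there is an odd cycle, then $G_\zeta=G$, which has weight $m>3$.
Otherwise $G_\zeta$ consists of all edges of $G$ between two sets $\{u_1,\dots,u_r\}$ and $\{v_0,\dots,v_r\}$.
The degeneracy locus is then that of an $r\times(r+1)$ matrix, so $e(\zeta)\le2$.
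Order the $u_a$ increasingly and the $v_a$ decreasingly.
If some $u_a$ is not adjacent to $v_a$, the first $a$ rows are supported in $a$ columns, and one determinant shows $e(\zeta)\le1$.
If every $u_a$ is adjacent to $v_a$, then $\{u_av_a\}$ and $\{u_av_{a-1}\}$ are disjoint matchings, and $\gamma(G_\zeta)\ge2$.
\end{proof}

\begin{Prop}\label{types}
The types with $\delta(\mathbf b)\le4$ are the following, where exponents denote repetition. For all of them $e(\zeta)=0$ if $\zeta\ne\pm1$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$2\mathbf b$ & $(1^5)$ & $(1^7)$ & $(1^4,3)$ & $(0,2^4)$ & $(1^3,3^2)$ & $(2^5)$\\ \hline
$e(-1)$ & $0$ & $0$ & $0$ & $1$ & $2$ & $3$\\ \hline
$\delta(\mathbf b)$ & $2$ & $4$ & $4$ & $4$ & $4$ & $4$\\ \hline
\end{tabular}
\end{center}
\end{Prop}
\begin{proof}
By Lemma \ref{ineq} we have $m\le7$.
Write $\Gamma_d$ for $G_\zeta$ when $\zeta$ has order $d$, and let $D=b_{m-1,m}$ be the largest degree.
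The edges of $\Gamma_D$ form a star or a complete graph.

Let $m=7$. Then $\gamma(G_\zeta)=e(\zeta)$ for all $\zeta\ne1$.
If $D\ge2$, then $\Gamma_D$ has positive weight and so contains a matching.
It is therefore complete on at least six vertices and has weight at least $5$, which is impossible.
Hence $D=1$. Since $b_{14}>0$ we get $b_{14}=b_{67}$, and all $b_i$ equal $\hf$.

Let $m=5$, so that all $b_{ij}$ are positive and $b_2>0$.
By the proof of Lemma \ref{ineq}, $e$ is $3$ for $K_5$, $2$ for $K_{2,3}$, $1$ for any other $\Gamma_d$ with two disjoint edges, and $0$ otherwise.
Let $\xi_d$ be the number of edges of $\Gamma_d$ minus $2e$.
Thus $\xi_d\ge1$ unless $\Gamma_d$ has no edges or consists of two disjoint edges.
A star with $j$ edges has $\xi_d=j$, and a complete graph on at least three vertices has $\xi_d\ge3$.
With Euler's function $\varphi$, the condition $\delta\le4$ reads
\begin{equation}\label{budget}
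\sum_{d\ge2}\varphi(d)\,\xi_d\le4.
\end{equation}
If $D\le2$, then $2\mathbf b$ is $(1^5)$, $(1^4,3)$, $(0,2^4)$ or $(2^5)$.
If $D\ge3$, then $\xi_D\le2$, so $\Gamma_D$ is a star with one or two edges.

Suppose it has two edges. Then $b_2<b_3=b_4<b_5$, and the term $d=D$ uses up \eqref{budget}.
But $d=b_{23}=b_{24}$ satisfies $1\le b_{12}<d<D$ and $\xi_d\ge1$, a contradiction.

Suppose it has one edge, so that $b_3<b_4$. Put $D'=b_{35}$. Then $2\le D'<D<2D'$.
If $D'=2$, then $2\mathbf b=(1^3,3^2)$.
Let $D'\ge3$. The edges of $\Gamma_{D'}$ are those of degree exactly $D'$. They form a complete bipartite graph, so $\xi_{D'}\ge1$.
By \eqref{budget} we have $D,D'\in\{3,4,6\}$ and $\xi_2=0$. In particular $\Gamma_2$ has an edge.
The $b_i$ fall into at most two classes modulo $2$.
If they are integers, $\Gamma_2$ contains a triangle. If not, it is complete bipartite on five vertices.
In both cases $\xi_2\ge1$, a contradiction.

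The entries of the table are read off from the graphs $\Gamma_2$ and $\Gamma_3$.
\end{proof}

\subsection{The Classification}
\begin{proof}[Proof of Theorem \ref{A}]
For a root of unity $\zeta$ let $n(\zeta)$ be the number of $i$ with $\zeta^{w_i}=1$, and $c(\zeta)$ the number of $j$ with $\zeta^{d_j}=1$.
Let $e_l$ be the function $e$ for $\mathbf b_l$.
On the fixed space $\C^{n(\zeta)}$ of $\zeta$, each $N_l$ is supported on its graph $G_\zeta$ and at most $c(\zeta)$ of the forms survive.
For $\zeta\ne1$ this space meets the cone over $X$ only at the origin. Hence
$$
\varepsilon(\zeta):=c(\zeta)+\sum_le_l(\zeta)-n(\zeta)\ge0.
$$
Now $\sum_\zeta n(\zeta)=|\mathbf w|$, $\sum_\zeta c(\zeta)=\sum d_j$ and $n(1)=4+3k+c$. So \eqref{adj} becomes
$$
\sum_l\delta(\mathbf b_l)+\sum_{\zeta\ne1}\varepsilon(\zeta)=4.
$$
Assume $k\ge1$. By Lemma \ref{ineq} all $\delta(\mathbf b_l)$ are positive, so every $\mathbf b_l$ occurs in Proposition \ref{types}.
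Comparing zeros and poles gives
\begin{equation}\label{cyc}
\frac{\prod_i(1-q^{w_i})}{\prod_j(1-q^{d_j})}=\frac{(1-q)^{4+3k}(1+q)^{\sum_le_l(-1)}}{E(q)},
\end{equation}
where $E(q)=\prod_{\zeta\ne1}(1-q/\zeta)^{\varepsilon(\zeta)}$. This is a product of cyclotomic polynomials $\Phi_d$ with $d\ge2$, of total degree $4-\sum\delta(\mathbf b_l)$.
As no $d_j$ is a weight, \eqref{cyc} determines the weights and the degrees.
The possibilities are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|}\hline
$2\mathbf b_l$ & $E$ & $\mathbf w$ & $d_j$ & $X$\\ \hline
$(2^5)$ & $1$ & $(1^4,2^3)$ & & $X_5$\\
$(1^3,3^2)$ & $1$ & $(1^5,2^2)$ & & $X_7$\\
$(0,2^4)$ & $1$ & $(1^6,2)$ & & $X_{10}$\\
$(1^4,3)$ & $1$ & $(1^7)$ & & $X_{13}$\\
$(1^7)$ & $1$ & $(1^7)$ & & $X_{14}$\\
$(1^5),(1^5)$ & $1$ & $(1^{10})$ & & $X_{25}$\\
$(1^5)$ & $\Phi_2^2$ & $(1^9)$ & $2,2$ & $\Gr(2,5)_{1,2,2}$\\
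$(1^5)$ & $\Phi_3$ & $(1^8)$ & $3$ & $\Gr(2,5)_{1,1,3}$\\
$(1^5)$ & $\Phi_4$ & $(1^7,2)$ & $4$ & $Y_{10}$\\
$(1^5)$ & $\Phi_6$ & $(1^6,2,3)$ & $6$ & $Y_5$\\ \hline
\end{tabular}
\end{center}
In the last row the matrix vanishes on the line $\PP(2,3)$, which meets the sextic. This contradicts $(*)$.
The other rows are the nine known smooth families.

For the topology, allow $k=0$ again, and note that all $b_{ij}$ in the table are positive.
Let $C_l$ be the variety of skew matrices of the size of $N_l$ and of corank at least $3$, graded by $\mathbf b_l$.
Put $Y=\C^{4+3k+c}\times\prod C_l$.
The cone over $X$ is cut out in $Y$ by $\dim Y-4$ equations, namely the $c$ forms and the equations of the graphs of the $N_l$.
By $(*)$, $\hat X$ lies in the open set $Y^\circ$ where all coranks equal $3$.
The skew $m\times m$ matrices of corank $3$ are the quotient of the space of surjections $\C^m\to\C^{m-3}$ by a free action of $\mathrm{Sp}(m-3,\C)$.
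That space is $2$-connected and the group is simply connected, so $Y^\circ$ is $2$-connected.
Proposition \ref{Lef} completes the proof.
\end{proof}

The prediction in \cite{es} which corresponds to $Y_5$ cannot be realized in any other way.

\begin{Prop}\label{Y5}
No Calabi--Yau threefold with $h^{1,1}=1$ has an ample divisor $H$ with $H^3=5$ and $c_2\cdot H=62$.
\end{Prop}
\begin{proof}
Such a pair has $h^0(H)=6$, sectional genus $g=6$ and $\Delta$-genus $\Delta=3+H^3-h^0(H)=2$.
A theorem of T. Fujita \cite{fuj} states that a polarized manifold with finite base locus, $g\ge\Delta$ and degree at least $2\Delta+1$ has $g=\Delta$.
So the base locus of $|H|$ contains a curve.
Since $5$ is cube-free, every member of $|H|$ is irreducible and reduced.
The moving part of the intersection of two general members thus has degree at most $4$.

Let $\Sigma\subset\PP^5$ be the image of the rational map given by $|H|$.
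If $\dim\Sigma=3$, then $\deg\Sigma\ge3$, so the map is birational and $\deg\Sigma\le4$. But a threefold of degree at most $4$ has geometric genus $0$.
If $\dim\Sigma=2$, then $\deg\Sigma=4$, and $\Sigma$ is a rational normal scroll or the Veronese surface. Some hyperplane then contains two general rulings or two general conics.
If $\dim\Sigma=1$, some hyperplane contains two general points.
In the last two cases we obtain a reducible member of $|H|$, a contradiction.
\end{proof}

\section{Degree 3, 11, 12 Pfaffians}
\subsection{Equations}
These threefolds come from hypersurfaces containing several linear subspaces of codimension $2$.
The construction is a parallel unprojection in the sense of \cite{np}. For three subspaces the equations are those of the key variety $\mathscr H^{13}_{\mathbb A}$ in Takagi's work on $\mathbb Q$-Fano threefolds \cite{tak}.

Let $T$ be a polynomial ring and let $[\,\cdot\,,\cdot\,]$ be the determinant on $\C^2$.
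Let $x_1,\dots,x_\nu\in T^2$ be pairs of linear forms defining distinct subspaces $D_i=\{x_i=0\}$ of codimension $2$.
Let $p$ be a $\nu$-linear form on $\C^2$ with coefficients in $T$, and put $F=p(x_1,\dots,x_\nu)$.
Leaving the $i$-th slot empty gives a linear form $p_i$ on $\C^2$, and leaving two slots empty gives a bilinear form $p_{ij}$.
Let $B$ be the quotient of $T[u_1,\dots,u_\nu]$ by the relations
\begin{equation}\label{rel}
u_i[x_i,\cdot\,]=p_i,\qquad u_iu_j+\det p_{ij}=0\quad(i<j).
\end{equation}
We regard $\C[D_i]$ as a subring of $T$ by choosing complementary coordinates.

\begin{Lem}\label{unproj}
Suppose that $F$ is irreducible and that no $p_i$ vanishes identically on $D_i$.
Then $B$ is a subring of the function field of $\{F=0\}$, and
$$
B=T/(F)\oplus\bigoplus_{i=1}^{\nu}\bigoplus_{k\ge1}\C[D_i]\,u_i^k.
$$
\end{Lem}
\begin{proof}
Evaluating the first relation on $x_i$ gives $F=0$ in $B$.
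The relations lower the degree in $u$ of $u_ix_i$ and $u_iu_j$, so the right-hand side spans $B$.
In the function field of $\{F=0\}$ we have $p_i(x_i)=0$, so the first relation defines a function $u_i$, which is regular off $D_i$.
These functions satisfy the second relation: by $\SL_2\times\SL_2$-invariance it suffices to check this for $x_i=x_j=(1,0)$, where it is immediate.
At a general point of $D_i$ we have $dF=p_i(dx_i)\ne0$, and $u_i$ has a simple pole along $D_i$.
Comparing pole orders shows that the sum is direct and injects into the function field.
\end{proof}

For $\nu=2$, regard $x_1,x_2,u_1,u_2$ and the coefficients of $p$ as ten independent variables.
Then \eqref{rel} says that a generic skew $4\times4$ matrix has pfaffian zero and kills the vector $(x_1,x_2)$.
These are the Pl\"ucker relations, so they define the affine cone $C\subset\C^{10}$ over $\Gr(2,5)$.
It has dimension $7$, it is smooth off the origin, and $\{x_1=0\}$ has codimension $2$ in it.
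For general $\nu$, Lemma \ref{unproj} applied to both $p$ and $p_{12}$ gives a local description.
\begin{itemize}
\item[$(**)$] Where $x_k\ne0$ for all $k\ge3$, these $u_k$ are regular functions on $\{F=0\}$, and $\Spec B$ is the subscheme of $\Spec T[u_1,u_2]$ given by $(x_1,x_2,u_1,u_2,p_{12})\in C$.
\end{itemize}

\begin{Def}
Let $T$ be generated by the six coordinates of $x_1,x_2,x_3$, and put $x_4=x_1+x_2+x_3$.
For the data below, take a general $p$ with homogeneous coefficients such that $F$ has the stated degree, and a general $g\in T$ of degree $b$.
Define $Z_i\subset\Proj B$ by the equation $u_1+\dots+u_\nu=g$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$i$ & $\nu$ & weights of each $x_j$ & $\deg F$ & $b=\deg u_j$\\ \hline
$3$ & $3$ & $(1,2)$ & $6$ & $3$\\ \hline
$11$ & $3$ & $(1,1)$ & $4$ & $2$\\ \hline
$12$ & $4$ & $(1,1)$ & $4$ & $2$\\ \hline
\end{tabular}
\end{center}
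\end{Def}

For $Z_3$ we write $x_j=(s_j,y_j)$, and $p^{111},\dots,p^{222}$ for the coefficients of $s_1s_2s_3,\dots,y_1y_2y_3$. Thus $p^{222}$ is a non-zero constant.
In all three cases the coefficients of $p$ have non-negative degree, and the forms $F$ have no base point outside $\bigcup D_j$.
For general $p$ the form $p_j$ is non-zero at a general point of $D_j$.
By Bertini's theorem the cone $\{F=0\}$ is therefore regular in codimension $1$, hence irreducible, and Lemma \ref{unproj} applies.

\subsection{Smoothness and Invariants}
\begin{Prop}\label{sm}
For $i=3,11,12$ the scheme $X=Z_i$ is a smooth threefold, and each locus $\{x_j=0\}$ has codimension at least $2$ in it.
It embeds in $\Pw^\circ$, with $\mathbf w$ as in Theorem \ref{B}.
\end{Prop}
\begin{proof}
If three of the $x_j$ vanish, they all do. Then $u_ju_k=0$ for $j\ne k$ and $\sum u_j=0$, so $u=0$.
Hence at most two of the $x_j$ vanish at a point of $\hat X$, and $(**)$ applies after renumbering.

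First consider points where some coordinate of weight $1$ is non-zero. There $\C^*$ acts freely.
As $p$ and $g$ vary, the values of $p_{12}$ and $g$ at such a point are arbitrary.
So by $(**)$ this part of the universal family of the cones $\hat X$ maps smoothly to $C$, and its dimension exceeds that of the parameter space by $4$.
The preimage of the vertex has codimension $7$ and misses the general member.
Generic smoothness gives the first two assertions on this open set.

For $Z_{11}$ and $Z_{12}$ there are no other points. For $Z_3$ let $s_1=s_2=s_3=0$, so that all elements of $T$ of odd degree vanish.
Evaluating the first relations on $(0,1)$ gives $y_1y_2=y_1y_3=y_2y_3=0$.
Say $y_3\ne0$. Then
$$
x_1=x_2=0,\quad u_3=0,\quad u_1+u_2=0,\quad u_1u_2=-p^{112}p^{222}y_3^2\ne0.
$$
This is a single free orbit.
Near it $u_3$ is a function of $x$, and $\hat X$ is defined by the four equations
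$$
u_1[x_1,\cdot\,]=p_{12}(\,\cdot\,,x_2),\quad u_1u_2+\det p_{12}=0,\quad u_1+u_2+u_3=g.
$$
Their Jacobian with respect to $(x_1,u_1,u_2)$ is block triangular with determinant $\pm u_1^2(u_2-u_1)\ne0$. So $X$ is smooth at these three points as well.

Finally put $u=\sum_jj\,u_j$. In the situation of $(**)$, the $u_k$ with $k\ge3$ and the sum $u_1+u_2$ are regular functions of $x$ on $\hat X$.
Hence $u_1$ and $u_2$ are regular functions of $(x,u)$, and $(x_1,x_2,x_3,u)$ embeds $X$ in $\Pw^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} for $i=3,11,12$]
Let $Y$ be defined by \eqref{rel} over a larger polynomial ring, in which $x_1,\dots,x_\nu$ and the coefficients of $p$ of positive degree are independent variables.
The new $F$ specializes to the old one, so Lemma \ref{unproj} applies and $Y$ is irreducible.
The cone over $X$ is cut out in $Y$ by $\dim Y-4$ homogeneous equations.
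By Proposition \ref{sm}, $Y$ is therefore smooth along $\hat X$, and the cones $\{x_j=0\}$ have codimension at least $2$ in $Y$.
Their complement is
$$
Y'=\{p(x_1,\dots,x_\nu)=0,\ x_j\ne0\text{ for all }j\}.
$$
We claim that $Y'$ is smooth and $2$-connected.
\begin{itemize}
\item For $Z_{11}$ it is a vector bundle over $(\C^2\setminus0)^3$.
\item For $Z_3$ it is an affine bundle over $(\C^2\setminus0)^3\setminus\{s_1=s_2=s_3=0\}$.
\item For $Z_{12}$ it is the restriction of the torus bundle $(\C^2\setminus0)^4\to(\PP^1)^4$ to a smooth ample divisor. By the Lefschetz theorem it has the same $\pi_0,\pi_1,\pi_2$ as $(\C^2\setminus0)^4$.
\end{itemize}
So the smooth locus of $Y$ is $2$-connected, and Proposition \ref{Lef} applies.

By Lemma \ref{unproj} the Hilbert series of $Z_{8+\nu}$ is
$$
\frac{(1-q^4)(1-q^2)}{(1-q)^6}+\frac{\nu q^2}{(1-q)^4}=\frac{1+2q+(2+\nu)q^2+2q^3+q^4}{(1-q)^4},
$$
and that of $Z_3$ is
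$$
\frac{(1-q^6)(1-q^3)}{(1-q)^3(1-q^2)^3}+\frac{3q^3}{(1-q)^2(1-q^2)^2}=\frac{1-q+3q^2-q^3+q^4}{(1-q)^4}.
$$
Now apply Corollary \ref{crit}, with $(\sigma_1,\sigma_3,\sigma_7)=(8,50,2)$ for $\mathbf w=(1^6,2)$ and $(12,162,24)$ for $\mathbf w=(1^3,2^3,3)$.
\end{proof}

\section{Degree 2, 8, 9 Pfaffians}
\subsection{Secant Lines of a Rational Normal Curve}
The secant lines of the rational normal curve of degree $m$ form a rank $2$ bundle on $\PP^2$, studied by R. L. E. Schwarzenberger \cite{sch}.
We use an affine model of its total space.
Let $m\in\{4,5\}$. Let $K\subset\C^3\times\C^{m+1}\times\C$ be the closure of the set of points $(x,f,\ell)$ with
\begin{gather*}
(x_0,x_1,x_2)=(u_0v_0,\,-u_0v_1-u_1v_0,\,u_1v_1),\\
f_i=\alpha u_0^{m-i}u_1^i+\beta v_0^{m-i}v_1^i\quad(0\le i\le m),\qquad \ell=\alpha\beta[u,v]^2,
\end{gather*}
where $u,v\in\C^2$ and $\alpha,\beta\in\C$.
It is an irreducible fivefold, invariant under $\SL_2$ and under the scaling $(x,\lambda f,\lambda^2\ell)$.
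It is homogeneous when $x,f,\ell$ have weights $a$, $b$, $2b-(m-2)a$. On $K$ we have
\begin{equation}\label{rec}
x_0f_{i+2}+x_1f_{i+1}+x_2f_i=0,\qquad f_0f_2-f_1^2=\ell x_0^{m-2}.
\end{equation}
Put $K^\circ=K\setminus\{x=f=0\}$, and let $\Gamma\subset\C^{m+1}$ be the cone over the rational normal curve.

\begin{Lem}\label{K}
\begin{enumerate}
\item $K^\circ$ is smooth and $2$-connected. Over $x\ne0$ it is a vector bundle of rank $2$. Its fiber over $x=0$ is $(\Gamma\setminus0)\times\C$ with the reduced structure.
\item For $m=5$ the fourfold $M=K^\circ\cap\{\ell=1\}$ is smooth and $2$-connected.
\item For a general linear projection $f\mapsto\bar f\in\C^4$, the map $(x,\bar f,\ell):K\to\C^8$ is finite and injective, and it is an immersion on $K^\circ$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The $\SL_2$-translates of the charts $x_0\ne0$ and $f_0\ne0$ cover $K^\circ$.
By \eqref{rec}, the first chart has free coordinates $(x,f_0,f_1)$, the other $f_i$ are linear in $f_0,f_1$, and
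\begin{equation}\label{ell}
-\ell x_0^{m-1}=x_0f_1^2+x_1f_0f_1+x_2f_0^2.
\end{equation}
The scaling and the unipotent group fixing $f_0$ identify the second chart with $\C^*\times\C\times K'$, where $K'=K\cap\{f_0=1,f_1=0\}$ is an irreducible threefold.
On $K'$ we have $f_2=\ell x_0^{m-2}$ and $x_2=-\ell x_0^{m-1}$.
By induction, \eqref{rec} expresses $f_i$ for $2\le i\le m$ as an element of the ideal $x_0^{m-i}(x_0,x_1)^{i-2}$ of $\C[x_0,x_1,\ell]$.
So $K'\cong\C^3$ with coordinates $x_0,x_1,\ell$, and $x=0$ is given by $x_0=x_1=0$.
This proves smoothness and the description of the fibers.
The fiber over $0$ has codimension $2$, so $K^\circ$ is $2$-connected.

(2) The scaling shows that $d\ell\ne0$ on $M$. By (1), the open set $M_0=M\cap\{f_0\ne0\}$ is $\C^*\times\C^3$, with first coordinate $f_0$.
We claim that the divisor $D$ of $f_0$ on $M$ is irreducible and reduced.
In the chart $x_0\ne0$ it is given by $f_1^2+x_0^3=0$, by \eqref{ell}.
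If $f_0=x_0=0$ and $x_1\ne0$, then \eqref{rec} gives $f_0=\dots=f_4=0$. This is a point of $K$ with $u=(0,1)$ and $\beta=0$, so $\ell=0$ and it is not on $M$.
The locus $x_0=x_1=0$ has dimension $2$ in $M$. This proves the claim.

A meridian of $D$ therefore generates $\pi_1(M_0)$, and $\pi_1(M)=0$.
The group $H_2(M,M_0)\cong H^6_c(D)\cong\Z$ is generated by a normal disk and maps isomorphically to $H_1(M_0)$.
As $H_2(M_0)=0$, we get $H_2(M)=0$.

(3) The cone $\mathrm{Sec}\,\Gamma$ over the secant variety has dimension $4$, so it meets the kernel of a general projection only at $0$.
On $K$ we have $f\in\mathrm{Sec}\,\Gamma$, which gives finiteness.
By (1), if two points of $K$ have the same $x$, the difference of their coordinates $f$ lies in $\mathrm{Sec}\,\Gamma$.
Likewise a tangent vector to $K^\circ$ with $dx=0$ has $df\in\mathrm{Sec}\,\Gamma$. The assertion follows.
\end{proof}

\begin{Lem}\label{HK}
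Give $x$ and $f$ positive weights $a$ and $b$. Up to a polynomial, the Hilbert series of $\C[K]/(\ell)$ is
$$
\frac{1+(m-1)(q^b-q^{a+b})-q^{a+2b}}{(1-q^a)^3(1-q^b)^2}.
$$
\end{Lem}
\begin{proof}
The two charts show that $\{\ell=0\}$ is irreducible, and reduced off the origin. It is thus the closure of the locus $\beta=0$.
So we may use the subring of $\C[u,v,\alpha]$ generated by the $x_i$ and the $\alpha u_0^{m-i}u_1^i$.
Its part of degree $i$ in $x$ and $0$ in $f$ has dimension $\binom{i+2}2$.
The ideal $(x_0,x_1,x_2)\subset\C[u,v]$ contains all forms of bidegree $(2,1)$.
By induction on $i$, the part of degree $i$ in $x$ and $j\ge1$ in $f$ is therefore $\alpha^j$ times the space of all forms of bidegree $(i+mj,i)$.
It has dimension $(i+1)(i+mj+1)$. Summing over $i$ and $j$ gives the formula.
\end{proof}

\subsection{Smoothness and Invariants}
\begin{Def}
Let $Y$ be the affine cone in the table, where the last factor has coordinates $z$ of weight $1$.
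Define $Z_i\subset\Proj\C[Y]$ as the zero locus of $c$ general forms of degree $b$ in $x,\bar f,\ell,z$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$i$ & $m$ & $(a,b)$ & $\deg\ell$ & $Y$ & $c$\\ \hline
$2$ & $5$ & $(2,3)$ & $0$ & $(K\cap\{\ell=1\})\times\C^2$ & $2$\\ \hline
$8$ & $4$ & $(1,2)$ & $2$ & $K\times\C^2$ & $3$\\ \hline
$9$ & $5$ & $(1,2)$ & $1$ & $K\times\C$ & $2$\\ \hline
\end{tabular}
\end{center}
\end{Def}

\begin{proof}[Proof of Theorem \ref{B} for $i=2,8,9$]
In each case $\dim Y=c+4$.
The forms of degree $b$ have no base point on $\Proj\C[Y]$.
This is clear for $b=2$. For $Z_2$, note that $\bar f=0$ implies $f=0$, and then $\ell=1$ forces $x=0$.

The locus $x=f=0$ in $\Proj\C[Y]$ has dimension $c-1$.
The non-free orbits are those with $x=z=0$, together with $\ell=0$ in the case of $Z_9$.
By Lemma \ref{K}(1) they also form a set of dimension $c-1$.
So $Z_i$ misses both loci, and it is a smooth threefold by Bertini's theorem.
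By Lemma \ref{K}(1) and (2), Proposition \ref{Lef} applies.

By Lemma \ref{K}(3) the threefolds $Z_2,Z_8,Z_9$ embed in $\PP(1^2,2^3,3^4)$, $\PP(1^5,2^5)$ and $\PP(1^5,2^4)$ respectively.
The $c$ equations eliminate $c$ variables of weight $b$, so $Z_i\subset\Pw^\circ$ with $\mathbf w$ as in the theorem.

The Koszul complex of the equations is exact off the vertex of $Y$.
In the case of $Z_2$, each graded piece of $\C[K]$ is a finite free $\C[\ell]$-module, so $\C[K]/(\ell-1)$ and $\C[K]/(\ell)$ have the same Hilbert series.
In all three cases, the Hilbert series of $Z_i$ is thus that of Lemma \ref{HK} multiplied by $(1-q^b)^2/(1-q)^2$, up to a polynomial.
It equals $h(q)/(1-q)^4$ with
$$
h(q)=\begin{cases}1-2q+4q^2-2q^3+q^4&\text{for }Z_2,\\ 1+q+mq^2+q^3+q^4&\text{for }Z_8,Z_9.\end{cases}
$$
Now apply Corollary \ref{crit}, with $(\sigma_1,\sigma_3,\sigma_7)=(14,260,72)$ for $\mathbf w=(1^2,2^3,3^2)$ and $(9,70,4)$ for $\mathbf w=(1^5,2^2)$.
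\end{proof}

\section{Two More Examples}
The cone over $\Gr(2,5)$ is the quotient by $\SL_2$ of the space of five binary linear forms.
Forms of higher degree give two further threefolds, which we do not claim to be pfaffian.

\begin{Def}
Let $U=\C^2$ and consider the representations of $\GL(U)$
\begin{align*}
W_4&=U^{\oplus2}\oplus(S^2U)^{\oplus2}\oplus(\det U)^{\oplus2},\\
W_5&=U^{\oplus2}\oplus(S^3U\otimes\det U^\vee)\oplus(\det U)^{\oplus2}.
\end{align*}
Grade $A=\C[W_i]^{\SL(U)}$ by powers of the determinant.
Define $Z_i\subset\Proj A$ as the zero locus of $c$ general elements of $A_2$, where $c=5$ for $i=4$ and $c=3$ for $i=5$.
\end{Def}

\begin{Thm}
$Z_4$ and $Z_5$ are simply connected Calabi--Yau threefolds with torsion-free homology, $H^2(Z_i,\Z)=\Z H$, and the following invariants.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$Z_i$ & $h^{1,1}$ & $h^{1,2}$ & $H^3$ & $c_2\cdot H$ & $c_3$\\ \hline
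$Z_4$ & $1$ & $31$ & $4$ & $28$ & $-60$\\ \hline
$Z_5$ & $1$ & $23$ & $5$ & $26$ & $-44$\\ \hline
\end{tabular}
\end{center}
\end{Thm}
\begin{proof}
A point of $W=W_i$ consists of linear forms $\phi_1,\phi_2$, two quadratic forms or one cubic form, and scalars $z_1,z_2$.
By the Clebsch--Gordan rule, $A_1$ has basis $[\phi_1,\phi_2],z_1,z_2$. A basis of $A_2$ consists of their six products and the following invariants.
\begin{itemize}
\item For $W_4$: the three coefficients of the discriminant of the pencil of quadratic forms, and the six contractions of these forms with $\phi_j\phi_k$.
\item For $W_5$: the discriminant of the cubic, its four contractions with $\phi_j\phi_k\phi_l$, and the three contractions of its Hessian with $\phi_j\phi_k$.
\end{itemize}
If all of $A_2$ vanishes at a point, then $z=0$, and there is a linear form which divides $\phi_1,\phi_2$ and whose square divides the other forms.
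Such a point is unstable. So $A_2$ has no base point on $\Proj A$.

Let $\Sigma\subset\Proj A$ be the closure of the image of the semistable points fixed by some $\mathrm{diag}(\alpha,\beta)\ne1$.
If $\alpha,\beta\ne1$, then $\phi_1=\phi_2=0$, and this locus has image of dimension $c-1$.
Otherwise we may take $\alpha=1$. The exponents of $\beta$ in the weights of $W$ lie in $\{-1,0,1,2\}$, so the point is fixed by $\mathrm{diag}(1,-1)$.
The fixed space of this element has dimension $c+1$, and the diagonal torus acts on it with finite kernel.
Hence $\dim\Sigma\le c-1$.

Let $W^\circ$ be the preimage of $\Proj A\setminus\Sigma$.
Closed orbits in $W^\circ$ have reductive stabilizers without non-trivial semisimple elements, so they are free.
By Luna's slice theorem $W^\circ$ is a principal $\GL_2$-bundle over $\Proj A\setminus\Sigma$.
An invariant prime divisor in $W$ is defined by an element of $A$ and gives a divisor in $\Proj A$, which has dimension $c+3$.
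So $W\setminus W^\circ$ has codimension at least $2$, and $W^\circ/\SL_2$ is $2$-connected.
By Bertini's theorem $X=Z_i$ misses $\Sigma$ and is a smooth threefold. Proposition \ref{Lef} gives the topological assertions.

Let $\mathscr U$ and $\mathscr W$ be the bundles on $X$ associated with $U$ and $W$, and let $H/2\pm\eta$ be the Chern roots of $\mathscr U$.
In K-theory $T_X=\mathscr W-\mathscr U\otimes\mathscr U^\vee-\OO(2)^{\oplus c}$. Taking Chern characters gives $c_1=0$ and
\begin{align*}
Z_4:&\quad -2c_2=-11H^2+12\eta^2, & 3c_3&=-\tfrac{63}2H^3+54H\eta^2,\\
Z_5:&\quad -2c_2=-8H^2+16\eta^2, & 3c_3&=-21H^3+36H\eta^2.
\end{align*}
The ring $A$ is Cohen--Macaulay \cite{hr}, so its quotient by the $c$ equations is the section ring of $X$.
Hence $h^0(H)=3$, and $h^0(2H)=\dim A_2-c$ is $10$ for $Z_4$ and $11$ for $Z_5$.
By Riemann--Roch, $H^3=h^0(2H)-6$ and $c_2\cdot H=36-2H^3$.
It follows that $H\eta^2=-1$ and $-\tfrac34$ respectively, and then $c_3=-60$ and $-44$.
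\end{proof}

\end{document}
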